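\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Exact Kazhdan Constants]
{Exact Kazhdan Constants for Vertex-Transitive Lattices on Affine Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 22D55; Secondary: 20C08, 20E42, 33D52}
\keywords{Kazhdan constants, affine buildings, Macdonald spherical functions, affine Hecke algebras}

\begin{abstract}
We compute exact Kazhdan constants for lattices acting transitively on the special vertices of one type in the building of $PGL_{n+1}(D)$ or of a split simple $p$-adic group, in every rank $n\geq 2$. The generating set may be any finite union of spheres. This extends the theorem of Cartwright, M{\l}otkowski and Steger on $\tilde A_2$-groups to all ranks and all root systems. The proof rests on an optimal decay estimate for the unitary modules of affine Hecke algebras with arbitrary parameters $q_j>1$.
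\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
For a group $\Gamma$ and a finite subset $\Sigma$, the Kazhdan constant is
\[
\kappa(\Gamma,\Sigma):=\inf_{\pi}\ \inf_{\|\xi\|=1}\ \max_{\gamma\in\Sigma}\|\pi(\gamma)\xi-\xi\| ,
\]
where $\pi$ runs over the unitary representations without nonzero invariant vectors. For a generating set $\Sigma$ it is positive precisely when $\Gamma$ has property (T), and it controls the expansion of all finite quotients. The problem of computing these constants is raised in \cite{HV}. Lower bounds have been obtained from the decay of matrix coefficients \cite{Oh}, from angles between subspaces \cite{DJ,Kas,Opp}, and by semidefinite programming \cite{FK,KK}. Exact values are rare. Cartwright, M{\l}otkowski and Steger \cite{CMS} found them for groups acting simply transitively on the vertices of a building of type $\tilde A_2$. Fujiwara and Kabaya \cite{FK} describe this as the only case known to them among infinite groups.

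Here we solve the problem for vertex-transitive lattices in every rank $n\geq2$ and for every irreducible root system. The answer is expressed through Macdonald's spherical function at a single point. It covers in particular all groups acting simply transitively, by type-rotating automorphisms, on the vertices of a thick locally finite building of type $\tilde A_n$ with $n\geq 3$, such as those of Cartwright and Steger \cite{CS}. As in \cite{CMS}, we pass from the group to the algebra of averaging operators. The new step is to bound the norm of each of these operators exactly, which we do by following a translation along a wall of the Coxeter complex.

This step yields a second result. For simple algebraic groups over local fields, the slowest decay of matrix coefficients has been studied by Li \cite{Li}, Li and Zhu \cite{LZ}, and Oh \cite{Oh}, who obtain sharp exponents in many cases. Kamber \cite{Kam} used Oh's theorem to show that quotients of Bruhat--Tits buildings are $L_p$-expanders, and pointed out that it was available only for algebraic groups. We determine the optimal rate of decay for every irreducible affine Hecke algebra of rank at least two with arbitrary real parameters $q_j>1$. The resulting bound applies to exotic buildings as well.

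Section \ref{sec2} contains the formula for the Kazhdan constants. It is deduced from a norm bound for Hecke operators (Section \ref{sec3}), which is a consequence of the decay estimate for affine Hecke algebras (Section \ref{sec4}). The decay estimate is proved in Section \ref{sec5}. The computations with individual root systems are carried out in an appendix.

\section{Kazhdan constants for vertex-transitive lattices}\label{sec2}

Let $R$ be an irreducible reduced root system of rank $n\geq 2$ in a Euclidean space $E$. We use the numbering and the coordinates of \cite{Bou}, and we regard $B_2$ as $C_2$. Write $\alpha_i$, $\omega_i$, $\omega_i^\vee$ for the simple roots, the fundamental weights and the fundamental coweights, and $\theta$ for the highest root. Let $W_0$ be the Weyl group, $Q^\vee\subset P^\vee$ the coroot and coweight lattices, and $P^\vee_+$ the cone of dominant coweights. For $\lambda\in P^\vee_+$ we denote by $\lambda^*$ the dominant element of $-W_0\lambda$, and by $W_\lambda(t)$ the Poincar\'e polynomial of the stabilizer of $\lambda$ in $W_0$.

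Let $X$ be an affine building whose apartments are modelled on the hyperplanes $\ip{\alpha}{x}\in\mathbb{Z}$, $\alpha\in R$. We assume that every panel lies in exactly $q+1$ chambers, with $2\leq q<\infty$. Two special vertices $y,z$ have a vector distance $\sigma(y,z)\in P^\vee_+$, which is invariant under type-rotating automorphisms \cite{Par1}. Put $\rho:=\frac12(\log q)\sum_{\alpha\in R^+}\alpha$. Macdonald's spherical function \cite{Mac1,Par2} is
\begin{equation}\label{msf}
P_\lambda(x):=\frac{e^{-\ip{\rho}{\lambda}}}{W_0(q^{-1})}\sum_{w\in W_0}e^{\ip{x}{w\lambda}}
\prod_{\alpha\in R^+}\frac{1-q^{-1}e^{-\ip{x}{w\alpha^\vee}}}{1-e^{-\ip{x}{w\alpha^\vee}}}
\qquad(\lambda\in P^\vee_+,\ x\in E).
\end{equation}
It is a linear combination with nonnegative coefficients of exponentials $e^{\ip{x}{\mu}}$, with $\mu$ in the convex hull of $W_0\lambda$. The coefficient of $e^{\ip{x}{\lambda}}$ is
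\[
c_\lambda:=e^{-\ip{\rho}{\lambda}}\,W_\lambda(q^{-1})/W_0(q^{-1}).
\]

\begin{definition}[Subregular Spherical Function]\label{phi:def}
Let $\delta:=(\log q)\,\varpi$, where
\[
\varpi:=\begin{cases}
\frac12\bigl(\omega_{\lfloor (n+1)/2\rfloor}+\omega_{\lceil (n+1)/2\rceil}\bigr)&\text{for }A_n,\\
\omega_{n-1},\ \omega_n,\ \omega_{n-2}&\text{for }B_n,\ C_n,\ D_n,\text{ respectively},\\
\omega_4&\text{for }E_6,\ E_7,\ E_8,\\
\omega_2&\text{for }F_4,\ G_2.
\end{cases}
\]
For $\lambda\in P^\vee_+$ we put $\Phi(\lambda):=P_\lambda(\rho-\delta)$.
\end{definition}

Thus $\rho-\delta=\frac12(\log q)h$, where $h$ is given by the weighted Dynkin diagram of the subregular nilpotent orbit in the Lie algebra with root system $R^\vee$. Since $-(\rho-\delta)\in W_0(\rho-\delta)$, we have $\Phi(\lambda^*)=\Phi(\lambda)$. Moreover, for some constant $C$,
\begin{equation}\label{phi-size}
C^{-1}e^{-\ip{\delta}{\lambda}}\leq\Phi(\lambda)\leq C(1+|\lambda|)^Ce^{-\ip{\delta}{\lambda}} .
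\end{equation}
The lower bound comes from the leading term. For the upper bound, note that $\rho-\delta$ is dominant, so that $\Phi(\lambda)\leq e^{\ip{\rho-\delta}{\lambda}}P_\lambda(0)$, and that $e^{\ip{\rho}{\lambda}}P_\lambda(0)$ is a polynomial in $\lambda$ by Eq.~\eqref{msf}.

Fix a special vertex $o$. By a \emph{vertex-transitive lattice} we mean a group $\Gamma$ that acts on $X$ by type-rotating automorphisms, with finite stabilizers, and whose orbit $\Gamma o$ contains all vertices of the type of $o$. The map $\gamma\mapsto\sigma(o,\gamma o)+Q^\vee$ is a homomorphism $\Gamma\to P^\vee/Q^\vee$. Its kernel is the type-preserving subgroup $\Gamma_0$, and we write its image as $L/Q^\vee$. For a finite nonempty set $\Lambda$ of nonzero dominant elements of $L$, let
\[
\Sigma_\Lambda:=\{\gamma\in\Gamma\mid\sigma(o,\gamma o)\in\Lambda\}.
\]

\begin{theorem}[Exact Kazhdan Constants]\label{K:thm}
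Suppose that $X$ is the building of $PGL_{n+1}(D)$, with $D$ a finite-dimensional division algebra over a nonarchimedean local field, or the building of a split simple group over a finite extension of $\mathbb{Q}_p$. Then for every vertex-transitive lattice $\Gamma$ and every $\Lambda$,
\begin{equation}\label{K:eq}
\kappa(\Gamma,\Sigma_\Lambda)^2=2-2\max_{(p_0,p_\chi)}\ \min_{\lambda\in\Lambda}
\Bigl(p_0\,\Phi(\lambda)+\sum_{\chi\neq1}p_\chi\operatorname{Re}\chi(\lambda)\Bigr).
\end{equation}
Here $\chi$ runs over the nontrivial characters of $L/Q^\vee$, and the maximum is taken over all $p_0,p_\chi\geq0$ with sum $1$. In particular, if $\Gamma$ preserves types, then
\[
\kappa(\Gamma,\Sigma_\Lambda)^2=2-2\min_{\lambda\in\Lambda}\Phi(\lambda).
\]
For an arbitrary $X$ of constant thickness $q+1$, the right-hand side of Eq.~\eqref{K:eq} is a lower bound for the left-hand side.
\end{theorem}

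By Tits' classification \cite{Wei}, the hypothesis on $X$ is automatic in type $\tilde A_n$ with $n\geq3$. For the smallest spheres, formula \eqref{K:eq} takes a closed form.

\begin{corollary}\label{K:cor}
Let $X$ and $\Gamma$ be as in the first part of Theorem \ref{K:thm}, and put $N:=n+1$.
\begin{itemize}
\item[(i)] Let $R=A_n$, let $\Gamma$ be transitive on all vertices, and let $\Sigma$ consist of the elements that move $o$ to a neighbour. If $q^{1/2}+q^{-1/2}\geq2+2\cos(2\pi/N)$, then
\[
\kappa(\Gamma,\Sigma)^2=\frac{2}{1+B},\qquad B:=\frac{4\sqrt q\,\sin^2(\pi/N)}{N(\sqrt q-1)^2}.
\]
\item[(ii)] If $R=A_n$ and $\Gamma$ preserves types, then
\[
\kappa(\Gamma,\Sigma_{\{\theta^\vee\}})^2=2\Bigl(1-\frac1q\Bigr)\frac{q^{N/2}-1}{q^{N/2}+1}.
\]
\item[(iii)] If $R=G_2$, then $\kappa(\Gamma,\Sigma_{\{\theta^\vee\}})^2=2(q^2-1)^2/(q^4+q)$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $m_\omega(x):=\sum_{\mu\in W_0\omega}e^{\ip{x}{\mu}}$. Applied to $P_0=1$, the minuscule and quasi-minuscule Pieri formulas \cite[Sec.~2]{DE} read
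\begin{equation}\label{pieri}
P_\omega=\frac{m_\omega}{m_\omega(\rho)}\quad(\omega\text{ minuscule}),\qquad
1-P_{\theta^\vee}=c_{\theta^\vee}\bigl(m_{\theta^\vee}(\rho)-m_{\theta^\vee}\bigr).
\end{equation}
In type $A_n$, the vector $\rho-\delta$ is a permutation of $(\log q)(\frac{n-1}2,\frac{n-3}2,\ldots,-\frac{n-1}2,0)$, and the $m_{\omega_r^\vee}$ are the elementary symmetric functions. With $[r]:=(q^r-1)/(q-1)$, the $q$-binomial theorem gives
\begin{equation}\label{phir}
\Phi_r:=\Phi(\omega_r^\vee)=\frac{q^{r/2}[N-r]+q^{(N-r)/2}[r]}{[N]}=\frac{q^{r/2}+q^{(N-r)/2}}{1+q^{N/2}}.
\end{equation}

(i) Put $\Phi_0:=1$. For an even function $F$ on $\mathbb{Z}/N\mathbb{Z}$, let $\hat F(k):=\sum_rF_r\cos(2\pi kr/N)$. The expression $(1+q)\Phi_r-\sqrt q\,(\Phi_{r-1}+\Phi_{r+1})$ vanishes for $r\neq0$ and is positive for $r=0$. Hence $\hat\Phi(k)$ is a positive constant times $(1+q-2\sqrt q\cos(2\pi k/N))^{-1}$. It follows that $\hat\Phi(0)=(1+NB)\hat\Phi(1)$, and that $\hat\Phi(k)\leq\hat\Phi(1)$ for $k\neq0$.

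We must maximize $\min_{r\neq0}F_r$, where $F_r=p_0\Phi_r+\sum_{k=1}^{n}p_k\cos(2\pi kr/N)$ with $p_k\geq0$ and $F_0=1$. Since $\hat F(0)=p_0\hat\Phi(0)$ and $\hat F(1)\geq p_0\hat\Phi(1)$, we have $\hat F(0)\leq(1+NB)\hat F(1)$, that is,
\[
\sum_{r=1}^{n}\bigl(1-(1+NB)\cos(2\pi r/N)\bigr)F_r\leq NB .
\]
The weights on the left add up to $N+NB$, and they are nonnegative by the hypothesis on $q$. So $\min_{r\neq0}F_r\leq M:=B/(1+B)$. The choice $p_0=(1-M)/\hat\Phi(1)$, $p_k=(1-M-p_0\hat\Phi(k))/N$ gives $\hat F(0)=1-M+NM$ and $\hat F(k)=1-M$ for $k\neq0$. Then $F_0=1$ and $F_r=M$ for all $r\neq0$, so the bound is attained.

(ii) Here $c_{\theta^\vee}^{-1}=q^{1-n}[N][n]$, $m_{\theta^\vee}=m_{\omega_1^\vee}m_{\omega_n^\vee}-N$ and $m_{\omega_1^\vee}(\rho)=q^{-n/2}[N]$. Thus $1-\Phi(\theta^\vee)=[N](1-\Phi_1^2)/(q[n])$. Now insert $1-\Phi_1^2=(q-1)(q^n-1)/(1+q^{N/2})^2$.

(iii) Here $c_{\theta^\vee}^{-1}=q^{-2}[6]$. On the three positive coroots in $W_0\theta^\vee$, the values of $\rho/\log q$ are $1,2,3$ and those of $(\rho-\delta)/\log q$ are $0,1,1$. So $m_{\theta^\vee}(\rho)-m_{\theta^\vee}(\rho-\delta)=q^{-3}(q^2-1)^2[3]$.
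\end{proof}

\begin{remark}
The condition in Part (i) holds for all $q$ when $n\leq3$, and for all $n$ when $q\geq14$. For $n=2$ one recovers the constant of \cite{CMS}. When the condition fails, the exact value is given by the finite linear program \eqref{K:eq} with the data \eqref{phir}, and we do not claim a closed form. Parts (i) and (ii) apply to the groups of \cite{CS} and to their type-preserving subgroups, which exist for every $n\geq 2$ and every prime power $q$. Part (iii) applies with $q=p$ to $G(\mathbb{Z}[1/p])$, where $G$ is the model over $\mathbb{Z}$ of the compact form of $G_2$, since this model has class number one \cite{Gro}.
\end{remark}

\section{Norm bound for Hecke operators}\label{sec3}

For $\lambda\in P_+^\vee$ and a function $f$ on the special vertices of $X$, let $(A_\lambda f)(y)$ be the mean of $f$ over the sphere $\{z\mid\sigma(y,z)=\lambda\}$. The product $A_\lambda A_\mu$ is a convex combination of operators $A_\nu$ with $\nu\leq\lambda+\mu$ in the dominance order, and $A_\lambda\mapsto P_\lambda$ extends to an algebra homomorphism \cite{Mac1,Par1,Par2}.

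Let $\Gamma$ be any group acting on $X$ by type-rotating automorphisms, with finite stabilizers and finitely many orbits of chambers. For a unitary representation $(\pi,\mathcal{V})$ of $\Gamma$, let $\mathcal{F}(\pi)$ be the Hilbert space of equivariant maps from the special vertices to $\mathcal{V}$, with
\[
\|f\|^2:=\sum_{y\bmod\Gamma}|\Gamma_y|^{-1}\|f(y)\|^2 .
\]
The operators $A_\lambda$ act on $\mathcal{F}(\pi)$, and $A_\lambda^*=A_{\lambda^*}$. They preserve the subspace of maps that depend only on the type of the vertex, and hence also its orthogonal complement $\mathcal{F}_0(\pi)$.

\begin{theorem}[Norm Bound for Hecke Operators]\label{N:thm}
For every $X$ of constant thickness $q+1$ and every $\lambda\in P^\vee_+$, the norm of $A_\lambda$ on $\mathcal{F}_0(\pi)$ is at most $\Phi(\lambda)$.
\end{theorem}

For trivial $\pi$ this bounds all nontrivial Hecke eigenvalues of the finite quotient $\Gamma\backslash X$. We now deduce the main theorem.

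\begin{proof}[Proof of Theorem \ref{K:thm}]
Let $(\pi,\mathcal{V})$ have no nonzero invariant vectors. Then $\mathcal{V}=\mathcal{V}'\oplus\bigoplus_{\chi\neq1}\mathcal{V}_\chi$, where $\Gamma$ acts on $\mathcal{V}_\chi$ through $\chi$, and where the representation $\pi'$ on $\mathcal{V}'$ has no nonzero $\Gamma_0$-invariant vectors. In particular $\mathcal{F}_0(\pi')=\mathcal{F}(\pi')$.

For $\lambda\in\Lambda$, let $M_\lambda$ be the mean of $\pi(\gamma)$ over $\gamma\in\Sigma_{\{\lambda\}}$. On $\mathcal{V}_\chi$ it is the scalar $\chi(\lambda)$. On $\mathcal{V}'$ it vanishes on the orthogonal complement of the $\Gamma_o$-invariant vectors. The map $f\mapsto f(o)$ identifies the elements of $\mathcal{F}(\pi')$ supported on $\Gamma o$ with these invariant vectors, isometrically up to a constant, and it carries $A_\lambda$ to $M_\lambda$. So $M_\lambda$ has norm at most $\Phi(\lambda)$ on $\mathcal{V}'$. If a unit vector $\xi$ has components of squared lengths $p_0$ and $p_\chi$, then
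\[
\min_{\gamma\in\Sigma_{\{\lambda\}}}\operatorname{Re}\ip{\pi(\gamma)\xi}{\xi}\leq
\operatorname{Re}\ip{M_\lambda\xi}{\xi}\leq p_0\Phi(\lambda)+\sum_{\chi\neq1}p_\chi\operatorname{Re}\chi(\lambda).
\]
Since $\|\pi(\gamma)\xi-\xi\|^2=2-2\operatorname{Re}\ip{\pi(\gamma)\xi}{\xi}$, this proves the lower bound for every $X$.

For the upper bound we use that the kernel $\Phi(\sigma(y,z))$ is positive definite on the buildings named in the theorem. By Macdonald's formula \cite{Mac1}, this kernel is the spherical function with parameter $\rho-\delta$. For $PGL_{n+1}(D)$ it is a matrix coefficient of the representation unitarily induced from the trivial character of the stabilizer of a line. For split adjoint $p$-adic groups we use the theorem of Barbasch and Moy \cite{BM}: the spherical representation with Satake parameter $q^{h/2}$ is unitary whenever $h$ is the neutral element of an $\mathfrak{sl}_2$-triple in the dual Lie algebra.

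Hence $\gamma\mapsto\Phi(\sigma(o,\gamma o))$ is the matrix coefficient of a cyclic unit vector $\xi_0$ in a unitary representation $\pi_0$ of $\Gamma$. By Eq.~\eqref{phi-size} it tends to zero at infinity, so $\pi_0$ has no nonzero invariant vectors. In $\pi_0\oplus\bigoplus_{\chi\neq1}\chi$, the unit vector with components $\sqrt{p_0}\,\xi_0$ and $\sqrt{p_\chi}$ turns both inequalities above into equalities, for all $\lambda$ at once.
\end{proof}

\begin{remark}
For split $p$-adic groups the special role of the subregular parameter is well known. In types $D$ and $E$ it is the parameter of the minimal representation \cite{KS}, and Barbasch, Ciubotaru and Trapa \cite{BCT} bound the Euclidean length of the nontrivial unitary parameters by its length. Where the spherical unitary dual has been classified, as in \cite{Tad,Bar}, the classification offers another route to Theorem \ref{N:thm}. The proof below uses no classification and no group acting transitively on $X$.
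\end{remark}

\section{Decay estimate for affine Hecke algebras}\label{sec4}

Let $W=Q^\vee\rtimes W_0$ be the affine Weyl group, and write $t_\lambda$ for the translation by $\lambda$. Its simple reflections $s_0,\ldots,s_n$ fix the walls $H_0,\ldots,H_n$ of the fundamental alcove, where $H_0$ is given by $\ip{\theta}{x}=1$. Choose real numbers $q_0,\ldots,q_n>1$ that agree on conjugate reflections. Every wall then carries a parameter. The Hecke algebra $\mathcal{H}$ has generators $T_0,\ldots,T_n$, subject to the braid relations and to $(T_j-q_j)(T_j+1)=0$. Define $T_w$ and $q_w$ by reduced expressions, and put
\[
U_j:=T_j/q_j,\qquad U_w:=T_w/q_w .
\]
A \emph{unitary module} is a Hilbert space on which the $T_j$ act by self-adjoint operators. There $U_j=1-(1+q_j^{-1})\Pi_j$ for an orthogonal projection $\Pi_j$, so every $U_w$ is a contraction. A vector is \emph{invariant} if it is fixed by all $U_j$, and the \emph{trivial module} is spanned by one invariant vector.

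\begin{definition}[Decay Vector]\label{delta:def}
Let $k_j:=\log q_j$, $a:=k_0$ and $b:=\min_jk_j$. We put
\[
\delta:=\begin{cases}
a\varpi&\text{for }A_n,\ D_n,\ E_n,\\
b(e_1+\cdots+e_{n-1})+\min\{b,(n-2)(a-b)\}\,e_n&\text{for }B_n,\\
b(e_1+\cdots+e_n)&\text{for }C_n,\\
b\,\omega_2+\min\{b,4(a-b)\}\,\alpha_3&\text{for }F_4,\\
b\,\omega_2+\min\{b,\tfrac32(a-b)\}\,\alpha_1&\text{for }G_2,
\end{cases}
\]
and $\delta_i:=\ip{\delta}{\omega_i^\vee}$.
\end{definition}

When all $q_j$ equal $q$, this is the vector $\delta$ of Definition \ref{phi:def}.

\begin{theorem}[Decay Estimate]\label{D:thm}
There is a constant $C$, depending only on $R$ and the parameters, such that in every unitary $\mathcal{H}$-module without nonzero invariant vectors
\begin{equation}\label{D:eq}
\|U_{t_\lambda}\|\leq C(1+|\lambda|)^Ce^{-\ip{\delta}{\lambda}}\qquad(\lambda\in Q^\vee\cap P^\vee_+).
\end{equation}
No coordinate $\delta_i$ can be increased: if $\lambda\in Q^\vee$ is a positive multiple of $\omega_i^\vee$, then $U_{t_\lambda}$ has an eigenvalue of modulus $e^{-\ip{\delta}{\lambda}}$ in some nontrivial irreducible unitary module.
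\end{theorem}

The polynomial factor in Eq.~\eqref{D:eq} is harmless, because it disappears when one takes high powers of an averaging operator.

\begin{proof}[Proof of Theorem \ref{N:thm}]
We may replace $\Gamma$ by its type-preserving subgroup $\Gamma_0$. Indeed, the finite group $\Gamma/\Gamma_0$ acts unitarily on $\mathcal{F}(\pi|_{\Gamma_0})$, with invariants $\mathcal{F}(\pi)$, and it preserves the subspace of maps depending only on the type. So $\mathcal{F}_0(\pi)\subset\mathcal{F}_0(\pi|_{\Gamma_0})$, and the two norms are proportional.

Let $\mu\in Q^\vee\cap P_+^\vee$. Then $A_\mu$ acts separately on the vertices of each special type, and after rotating the labels we may consider type $0$. The equivariant maps from the chambers of $X$ to $\mathcal{V}$ form a unitary $\mathcal{H}$-module with all $q_j=q$. Here $U_w$ is the mean over the chambers at Weyl distance $w$ \cite{Par1}, and the invariant vectors are the constant maps. Lifting a map from the vertices of type $0$ to the chambers is an isometry up to a constant. Its image is the range of the projection $e$ proportional to $\sum_{w\in W_0}T_w$. The element $eU_{t_\mu}e$ is proportional to the sum of the $T_w$ over $W_0t_\mu W_0$, so it acts on this image as $A_\mu$. Elements of $\mathcal{F}_0(\pi)$ lift to maps orthogonal to the constants. Eqs.~\eqref{D:eq} and \eqref{phi-size} therefore give, with a new constant $C$,
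\[
\|A_\mu\|\leq C(1+|\mu|)^C\,\Phi(\mu)\quad\text{on }\mathcal{F}_0(\pi).
\]

Now let $\lambda\in P^\vee_+$ and $l\geq1$. We have $(A_\lambda A_{\lambda^*})^l=\sum_\mu g_\mu A_\mu$, with $g_\mu\geq0$, $\mu\in Q^\vee$ and $|\mu|\leq2l|\lambda|$. Since $A_\mu\mapsto\Phi(\mu)$ is multiplicative, we obtain on $\mathcal{F}_0(\pi)$
\[
\|A_\lambda\|^{2l}=\|(A_\lambda A_{\lambda^*})^l\|\leq C(1+2l|\lambda|)^C\sum_\mu g_\mu\Phi(\mu)=C(1+2l|\lambda|)^C\,\Phi(\lambda)^{2l}.
\]
Take $2l$-th roots and let $l\to\infty$.
\end{proof}

\begin{remark}
For general parameters define $\rho$ by $\ip{2\rho}{\lambda}=\log q_{t_\lambda}$ for dominant $\lambda\in Q^\vee$. If $w\in W_0t_\lambda W_0$, then $U_w$ differs from $U_{t_\lambda}$ by a bounded number of factors $U_j^{\pm1}$. So, by Theorem \ref{D:thm}, the series $\sum_wq_w\|U_w\|^p$ converges in all nontrivial irreducible unitary modules if and only if
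\[
p>p_{\mathcal{H}}:=\max_i\ \ip{2\rho}{\omega_i^\vee}/\delta_i .
\]
In the terminology of \cite{Kam}, every finite quotient of a thick locally finite irreducible affine building of dimension at least two is thus an $L_{p_{\mathcal{H}}}$-expander. For equal parameters the values are listed below, together with the exponents that \cite{Kam} takes from \cite{Oh} for algebraic groups.
\[
\begin{array}{c|ccccccccc}
&A_n&B_n&C_n&D_n&E_6&E_7&E_8&F_4&G_2\\ \hline
p_{\mathcal{H}}&2n&2n-1&2n&2n-2&8&9&29/3&11/2&10/3\\
\text{\cite{Kam}}&2n&2n&2n&2n-2\text{ or }2n&16&18&29&11&6
\end{array}
\]
Oh's theorem concerns all infinite-dimensional irreducible unitary representations of the group, whereas Theorem \ref{D:thm} concerns Iwahori-fixed vectors.
\end{remark}

\section{Proof of the decay estimate}\label{sec5}

Let $0\leq j\leq n$, and let $\lambda\in Q^\vee$ be parallel to the wall $H_j$. Choose a generic point $x$ in the panel of the fundamental alcove on $H_j$. The segment from $x$ to $x+\lambda$ lies in $H_j$. It crosses finitely many faces $F_1,\ldots,F_r$ of codimension two, and it meets no face of higher codimension. The stabilizer of such a face $F$ is a dihedral group of order $2m$. It is generated by the reflection in $H_j$ and the reflection in a wall at angle $\pi/m$ to $H_j$, whose parameter we write as $e^{k'}$. We define the \emph{loss} at $F$ by
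\begin{equation}\label{loss}
\ell(F):=\begin{cases}0&\text{if }m=2,\\
\frac m4\min\{k_j,k'\}+\bigl(\frac m4-1\bigr)k_j&\text{if }m=3,4,6,\end{cases}
\end{equation}
and we put $L_j(\lambda):=\ell(F_1)+\cdots+\ell(F_r)$. This quantity is homogeneous of degree one in $\lambda$, which defines $L_j(\omega_i^\vee)$ for distinct $i,j\in\{1,\ldots,n\}$. It is computed in Appendix \ref{app}.

The proof rests on three properties of the operators $U_{t_\lambda}$.

\begin{proposition}\label{transport:prp}
If $\lambda\in Q^\vee$ is parallel to $H_j$, then in every unitary module $U_{t_\lambda}$ commutes with $\Pi_j$, and $\|U_{t_\lambda}\Pi_j\|\leq e^{-L_j(\lambda)}$.
\end{proposition}

\begin{proposition}\label{attained:prp}
If $\lambda\in Q^\vee$ is parallel to $H_j$, then $U_{t_\lambda}$ has an eigenvalue of modulus $e^{-L_j(\lambda)}$ in some nontrivial irreducible unitary module.
\end{proposition}

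\begin{proposition}\label{spectral:prp}
If $\lambda\in Q^\vee$ is dominant, then the spectral radius of $U_{t_\lambda}$ in every nontrivial irreducible unitary module is at most $e^{-\ip{\delta}{\lambda}}$.
\end{proposition}

Let us first deduce Theorem \ref{D:thm}. Irreducible unitary modules have dimension at most $|W_0|$ \cite{Lus,Opd}. A contraction $M$ in such a dimension, with spectral radius at most $\epsilon\in(0,1]$, has a Schur form whose diagonal part has norm at most $\epsilon$ and whose strictly triangular part has norm at most $2$. Hence
\[
\|M^l\|\leq\sum_{0\leq d<|W_0|}\binom ld2^d\epsilon^{l-d}.
\]
Fix an integer $g\geq 1$ with $gP^\vee\subset Q^\vee$. Every dominant $\lambda\in Q^\vee$ can be written as $\lambda_0+\sum_il_ig\omega_i^\vee$, with integers $l_i\geq0$ and with $\lambda_0$ in a fixed finite set of dominant elements of $Q^\vee$. The map $\lambda\mapsto U_{t_\lambda}$ is multiplicative on dominant elements. So Proposition \ref{spectral:prp} gives Eq.~\eqref{D:eq} for all nontrivial irreducible unitary modules, with one constant $C$. A general unitary module without invariant vectors is a sum of cyclic ones, and these are direct integrals of nontrivial irreducible modules. This proves Eq.~\eqref{D:eq}.

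By Proposition \ref{attained:prp} and Lemma \ref{loss:lem}, the optimality of $\delta_i$ remains to be shown only in the four cases listed in that lemma. In the first three we use the one-dimensional module in which one generator $T_j$ acts by $-1$ and all other $T_l$ act by $q_l$. There $|U_{t_\lambda}|=q_j^{-d}$, where $d$ is the number of walls conjugate to $H_j$ crossed by the translation.
\begin{itemize}
\item[(a)] For $B_n$, take $j=n$ and $\lambda=e_1+\cdots+e_n$. Then $d=n$.
\item[(b)] For $C_n$, take $j\in\{0,n\}$ with $k_j=b$, and $\lambda=e_1+\cdots+e_i$. Then $d=i$.
\item[(c)] For $G_2$, take $j=1$ and $\lambda=\omega_1^\vee$. Then $d=4$.
\end{itemize}
In each case $dk_j=\ip{\delta}{\lambda}$, and the count scales to the multiples of $\lambda$. In case (d) we use the two-dimensional module constructed in Subsection \ref{ss2} for $j=2$. There $\det U_0=\det U_2=-e^{-a}$ and $U_1=1$. The translation by $\lambda=\omega_2^\vee$ crosses four walls of long roots, so $|\det U_{t_\lambda}|=e^{-4a}=e^{-2\delta_2}$. By Proposition \ref{spectral:prp}, both eigenvalues have modulus $e^{-\delta_2}$. This completes the deduction.

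\subsection{Proof of Proposition \ref{transport:prp}}
Consider the alcoves that border the segment $[x,x+\lambda]$ along a panel and lie on the same side of $H_j$ as the fundamental alcove. In order, they correspond to elements $1=w^{(0)},w^{(1)},\ldots,w^{(r)}=t_\lambda$ of $W$. Let $j_l$ be the type of the panel on $H_j$ of the $l$-th alcove, so that $j_0=j_r=j$. Write $w^{(l)}=w^{(l-1)}u_l$. Then $u_l$ lies in the standard dihedral subgroup of the type of $F_l$, and
\[
s_{j_{l-1}}u_l=u_ls_{j_l}=z_l
\]
is the longest element of that subgroup. Two consecutive alcoves are separated by the walls through $F_l$ other than $H_j$. The segment crosses no wall twice, so the lengths of the $u_l$ add up to that of $t_\lambda$. Hence
\begin{equation}\label{factor}
U_{t_\lambda}=U_{u_1}\cdots U_{u_r},\qquad
\Pi_{j_{l-1}}U_{u_l}=U_{u_l}\Pi_{j_l}=-q_jU_{z_l}\Pi_{j_l}.
\end{equation}
In particular $U_{t_\lambda}$ commutes with $\Pi_j$. It remains to show that $\|U_{u_l}\Pi_{j_l}\|\leq e^{-\ell(F_l)}$.

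It suffices to check this in the irreducible unitary modules of the dihedral Hecke algebra in which $\Pi_{j_l}\neq0$. These have dimension at most two. Let $q'=e^{k'}$ be the parameter of the second generator, and let $\Pi'$ be its projection. In a two-dimensional module, $U_{z_l}$ is self-adjoint, its square is central, and $|\det U_{z_l}|=(q_jq')^{-m/2}$. So $U_{z_l}$ is $(q_jq')^{-m/4}$ times a unitary operator. Altogether,
\begin{equation}\label{three}
\|U_{u_l}\Pi_{j_l}\|=\begin{cases}
q_j(q_jq')^{-m/4}&\text{in dimension two (so $m\geq3$)},\\
q_j^{1-m/2}&\text{if }\Pi_{j_l}=1,\ \Pi'=0\text{ (so $m$ is even)},\\
q_j(q_jq')^{-m/2}&\text{if }\Pi_{j_l}=\Pi'=1.
\end{cases}
\end{equation}
The largest of the values that can occur is $e^{-\ell(F_l)}$. It is the first one if $m\geq3$ and $q'\leq q_j$, and the second one otherwise.

\subsection{Proof of Proposition \ref{attained:prp}}\label{ss2}
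Let $J:=\{i\mid 0\leq i\leq n,\ q_i\leq q_j\}$. For distinct $i,l\in J$, let $m$ be the order of $s_is_l$. Put $\gamma_{il}:=0$ if $m=2$, and otherwise
\[
\gamma_{il}:=\Bigl(\frac{q_i+q_l+2\sqrt{q_iq_l}\,\cos(2\pi/m)}{(q_i+1)(q_l+1)}\Bigr)^{1/2}.
\]
For $m\geq3$ we have $0<\gamma_{il}<\cos(\pi/m)$. Indeed, for $m=3,4,6$ the upper bound amounts to the positivity of
\[
(q_i-1)^2,\qquad (q_i-1)(q_l-1),\qquad (q_i-1)(q_l-1)+2(\sqrt{q_iq_l}-1)^2,
\]
respectively. The cosine matrix of $W$ is positive semidefinite, and its null vector has no zero entry. Comparing the two quadratic forms at a vector and at its entrywise absolute value, we see that the matrix with diagonal entries $1$ and off-diagonal entries $-\gamma_{il}$ is positive definite. It is thus the Gram matrix of a basis $(v_i)_{i\in J}$ of a Hilbert space.

Let $\Pi_i$ be the orthogonal projection onto $\mathbb{C}v_i$ for $i\in J$, and let $\Pi_i:=0$ for $i\notin J$. For the generators indexed by $J$ this is the reflection representation of Curtis, Iwahori and Kilmoyer \cite{CIK}. The remaining braid relations hold because $m$ is even whenever $q_i\neq q_l$. We obtain a unitary module without nonzero invariant vectors.

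All types $j_l$ in Eq.~\eqref{factor} belong to $J$, so $U_{u_l}$ maps the line $\mathbb{C}v_{j_l}$ to the line $\mathbb{C}v_{j_{l-1}}$. Under the dihedral algebra of $F_l$, the vector $v_{j_l}$ generates an irreducible module of dimension two if $m\geq3$ and $q'\leq q_j$. Otherwise $\Pi'v_{j_l}=0$. In both cases Eq.~\eqref{three} gives $\|U_{u_l}v_{j_l}\|=e^{-\ell(F_l)}$. So $v_j$ is an eigenvector of $U_{t_\lambda}$ whose eigenvalue has modulus $e^{-L_j(\lambda)}$. This eigenvalue occurs in one of the irreducible summands.

\subsection{Proof of Proposition \ref{spectral:prp}}
We recall the Bernstein elements \cite{Lus}, \cite[Sec.~3.2]{Mac2}. The map $\lambda\mapsto U_{t_\lambda}$ on dominant elements extends to a homomorphism $\lambda\mapsto Y^\lambda$ from $Q^\vee$ to $\mathcal{H}^\times$. The $Y^\lambda$ and $U_1,\ldots,U_n$ generate $\mathcal{H}$, and
\begin{equation}\label{bern}
U_jY^{s_j\lambda}U_j=Y^\lambda\qquad\text{if }1\leq j\leq n\text{ and }\ip{\alpha_j}{\lambda}=1 .
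\end{equation}
Such a $\lambda\in Q^\vee$ exists unless $R=C_n$ and $j=n$.

Let $v$ be a joint eigenvector of the $Y^\lambda$ in a nontrivial irreducible unitary module. Write the modulus of its eigenvalue as $e^{-\ip{\eta}{\lambda}}$, with $\eta\in E$. We must show that
\begin{equation}\label{goal}
\ip{\eta}{\omega_i^\vee}\geq\delta_i\qquad(1\leq i\leq n).
\end{equation}
Let $K:=\{j\mid1\leq j\leq n,\ \Pi_jv\neq0\}$. Applying Eq.~\eqref{bern} to $v$ gives
\begin{equation}\label{orth}
\ip{\eta}{\alpha_j^\vee}=0\quad\text{for }j\notin K,\text{ unless }R=C_n\text{ and }j=n .
\end{equation}

\emph{Case 1: $K$ contains an index $j\neq i$.} Let $\lambda\in Q^\vee$ be a positive multiple of $\omega_i^\vee$. By Proposition \ref{transport:prp}, $\Pi_jv$ is an eigenvector of $U_{t_\lambda}$ with the same eigenvalue as $v$, and $\ip{\eta}{\omega_i^\vee}\geq L_j(\omega_i^\vee)$. Lemma \ref{loss:lem} now gives Eq.~\eqref{goal}.

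\emph{Case 2: $K$ is empty.} Then $v$ spans the module, and $T_0=-1$. So $s_0$ is conjugate to no other simple reflection, which forces $R=C_n$. The translation by $\lambda=e_1+\cdots+e_i$ crosses $i$ walls conjugate to $H_0$. Hence $\ip{\eta}{\lambda}=ik_0\geq ib=\ip{\delta}{\lambda}$.

\emph{Case 3: $K=\{i\}$ and $R\neq C_n$.} By Eq.~\eqref{orth}, $\eta=\tau\omega_i$ for some $\tau\in\mathbb{R}$. By Case 1, Eq.~\eqref{goal} holds at all indices other than $i$.

If $R\neq F_4$, then $\delta$ is dominant. Write $\eta-\delta=y\alpha_i+\zeta$, where $\zeta$ is a nonnegative combination of the $\alpha_j$ with $j\neq i$. Suppose that $y<0$. For $j\neq i$ we then have
\[
\ip{\zeta}{\alpha_j^\vee}=-\ip{\delta}{\alpha_j^\vee}-y\ip{\alpha_i}{\alpha_j^\vee}\leq0,
\]
with strict inequality when $j$ is adjacent to $i$. This implies both $\ip{\zeta}{\zeta}\leq0$ and $\zeta\neq0$, which is absurd. So $y\geq0$, as required.

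If $R=F_4$, the coordinates of $\omega_1,\ldots,\omega_4$ in the basis of simple roots are $(2,3,4,2)$, $(3,6,8,4)$, $(2,4,6,3)$, $(1,2,3,2)$. Those of $\delta$ are $(3b,6b,\delta_3,4b)$, with $\delta_3\leq9b$. Use Eq.~\eqref{goal} at the index $2$ if $i=1$, and at the index $1$ otherwise. For $i=1,2,3,4$ this gives $\ip{\eta}{\omega_i^\vee}\geq4b,6b,9b,6b$, respectively, which suffices.

\emph{Case 4: $K=\{i\}$ and $R=C_n$.} If $i\geq2$, then $\ip{\eta}{e_1}=\cdots=\ip{\eta}{e_i}$ by Eq.~\eqref{orth}, and $\ip{\eta}{e_1}\geq b$ by Case 1. This gives Eq.~\eqref{goal}.

Let $i=1$, and put $Z:=U_2\cdots U_n\cdots U_2$, so that $Zv=v$. The reduced expressions of $t_{e_1}$ and $t_{e_2}$, together with Eq.~\eqref{bern}, give
\[
Y^{e_1}=U_0U_1ZU_1,\qquad U_{t_{e_2}}=U_1U_0U_1Z=U_1Y^{e_1}U_1^{-1},\qquad Y^{e_2}=U_1^{-1}U_0U_1Z .
\]
If $\Pi_0U_1v=0$, then $Y^{e_2}v=v$, and $\ip{\eta}{e_1}=\ip{\eta}{e_1+e_2}\geq2b$ by Case 1. Otherwise we apply Proposition \ref{transport:prp} to the wall $H_0=\{x_1=\frac12\}$ and to $\lambda=e_2$. The vector $\Pi_0U_1v$ is an eigenvector of $U_{t_{e_2}}$, with the eigenvalue of $Y^{e_1}$ on $v$. The segment crosses a face with $m=4$, at $x_2\in\frac12+\mathbb{Z}$. Hence $\ip{\eta}{e_1}\geq L_0(e_2)\geq\min\{k_0,k_1\}\geq b$.

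\appendix

\section{Losses along the walls}\label{app}

\begin{lemma}\label{loss:lem}
For distinct $i,j\in\{1,\ldots,n\}$ we have $L_j(\omega_i^\vee)\geq\delta_i$. For given $i$, equality holds for some $j$, except possibly in the following cases:
\begin{itemize}
\item[(a)] $R=B_n$, $i=n$, $b=k_n$ and $\delta_n=nb$;
\item[(b)] $R=C_n$ and $b\in\{k_0,k_n\}$;
\item[(c)] $R=G_2$, $i=1$, $b=k_1$ and $\delta_1=4b$;
\item[(d)] $R=G_2$, $i=2$ and $b=a<k_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $R\neq G_2$. A face with $m\geq3$ on $H_j$ belongs to a plane through $\alpha_j$ that meets $R$ in a system of type $A_2$ or $B_2$. Choose in this system a root $\beta\neq\pm\alpha_j$ of minimal length. Then the plane accounts for $|\ip{\beta}{\lambda}|$ such faces. The loss at each of them is $k_j/2$ in type $A_2$ and $\min\{k_j,k'\}$ in type $B_2$.

\emph{Type $A_n$.} We find $L_j(\omega_i^\vee)=ai/2$ for $j>i$ and $L_j(\omega_i^\vee)=a(n+1-i)/2$ for $j<i$, while $\delta_i=\frac a2\min\{i,n+1-i\}$.

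\emph{Types $B_n$ and $C_n$.} For $\lambda=e_1+\cdots+e_i$ we find
\[
L_j(\lambda)=\begin{cases}
(n-2)k_1+\min\{k_1,k_n\}&\text{if }j<i,\ R=B_n,\\
(n-2)k_1+\min\{k_1,k_n\}+\min\{k_1,k_0\}&\text{if }j<i,\ R=C_n,\\
ik_1&\text{if }i<j<n,\\
i\min\{k_1,k_n\}&\text{if }i<j=n.
\end{cases}
\]
On the other hand $\ip{\delta}{\lambda}=ib$, except for $R=B_n$ and $i=n$, where $\ip{\delta}{\lambda}=\min\{nb,(n-2)a+b\}$. In type $B_n$ we have $k_1=a$. The inequality follows. Outside cases (a) and (b), equality holds for $j=n$ if $i<n$, and for $j=1$ if $i=n$.

\emph{Types $D_n$ and $E_n$.} Normalize the roots to have squared length $2$. Each face with $m=3$ lies on two walls that are oblique to $H_j$. So $L_j(\omega_i^\vee)=a\ip{f_j}{\omega_i^\vee}$, where
\[
f_j:=\frac14\sum_{\alpha\in R^+\setminus\{\alpha_j\}}\ip{\alpha}{\alpha_j}^2\,\alpha .
\]
Put $f_{jl}:=\ip{f_j}{\alpha_l}$. If $l$ is not adjacent to $j$, which includes $l=j$, then $s_l$ fixes $f_j$ and $f_{jl}=0$. For distinct neighbours $l,l'$ of $j$ we claim that
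\begin{equation}\label{rel}
f_{jl}+f_{lj}=\tfrac32,\qquad f_{jl}+f_{jl'}=1 ,
\end{equation}
where the first relation also holds if $l$ is the only neighbour. The cubic $\ip{\alpha}{\alpha_j}\ip{\alpha}{\alpha_l}\ip{\alpha}{\alpha_j+\alpha_l}$ is odd under $s_j$, so its sum over $R^+$ equals its value $-2$ at $\alpha_j$. Allowing for the terms omitted from $f_j$ and $f_l$, we get $f_{jl}+f_{lj}=\frac14(-2+4+4)$. Next let $\beta=\alpha_l+\alpha_j+\alpha_{l'}$. The reflection in $\beta$ fixes $\alpha_j$, and it permutes the positive roots outside the subsystem $A_3$ spanned by $\alpha_l,\alpha_j,\alpha_{l'}$. So $\ip{f_j}{\beta}$ may be computed in $A_3$, where it equals $1$. This proves Eq.~\eqref{rel}.

Let $j_0$ be the branch node, so that $\varpi=\omega_{j_0}$, and let $j_0,j_1,j_2,\ldots$ be one of the three legs. Eq.~\eqref{rel} gives $f_{j_0j_1}=\frac12$, and then inductively $f_{j_rj_{r-1}}=\frac{1+r}2$ and $f_{j_rj_{r+1}}=\frac{1-r}2$. Hence, for all $r\geq0$,
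\[
f_{j_r}=\varpi+\sum_{0<l<r}l\,\alpha_{j_l}+\frac{r-1}2\,\alpha_{j_r}.
\]
For $i\neq j_r$ this shows that $L_{j_r}(\omega_i^\vee)\geq\delta_i$, with equality if $r\leq1$.

\emph{Type $F_4$.} Here $k_1=k_2=a$ and $k_3=k_4=:c$, and $b=\min\{a,c\}$. The fundamental coweights are $(1,1,0,0)$, $(2,1,1,0)$, $(3,1,1,1)$, $(2,0,0,0)$. Each root lies in four systems $A_2$ and three systems $B_2$. For the long root $e_3-e_4$ and $\lambda=(x,y,z,z)$, with $x,y,z\geq0$, the loss is
\[
a\bigl(\max\{x,z\}+\max\{y,z\}\bigr)+b\bigl(z+\max\{x,y\}\bigr).
\]
For the short root $e_4$ and $\lambda=(x,y,z,0)$, with $x,y,z\geq0$, it is
\[
b(x+y+z)+\frac c4\sum_{\pm,\pm}|x\pm y\pm z| .
\]
Every pair $(\alpha_j,\omega_i^\vee)$ is $W_0$-conjugate to one of these. For $j=4$ the lengths force $(x,y,z)=(1,1,0)$, $(2,1,1)$, $(2,2,2)$, up to order. The values of $L_j(\omega_i^\vee)$ are as follows.
\[
\begin{array}{c|cccc}
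&i=1&i=2&i=3&i=4\\ \hline
j=1&&3a+3b&4a+4b&2a+2b\\
j=2&2a+b&&4a+4b&2a+2b\\
j=3&2b+c&4b+2c&&2b+2c\\
j=4&2b+c&4b+2c&6b+3c&
\end{array}
\]
The column minima are $3b$, $6b$, $\min\{9b,4a+4b\}$, $4b$, and these are the $\delta_i$.

\emph{Type $G_2$.} Here $k_2=a$, $\delta_1=\min\{4b,\frac32(a+b)\}$ and $\delta_2=2b$. Along $H_2$, the translation by $\omega_1^\vee$ crosses one face with $m=6$ and two faces with $m=3$. Along $H_1$, the translation by $\omega_2^\vee$ crosses one face with $m=6$. All other faces crossed have $m=2$. So $L_2(\omega_1^\vee)=\frac32(a+b)$ and $L_1(\omega_2^\vee)=\frac12(k_1+3b)$, which gives the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} D. Barbasch, \emph{The unitary spherical spectrum for split classical groups}, J. Inst. Math. Jussieu \textbf{9} (2010), 265--356.

\bibitem{BCT} D. Barbasch, D. Ciubotaru and P. E. Trapa, \emph{Dirac cohomology for graded affine Hecke algebras}, Acta Math. \textbf{209} (2012), 197--227.

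\bibitem{BM} D. Barbasch and A. Moy, \emph{A unitarity criterion for $p$-adic groups}, Invent. Math. \textbf{98} (1989), 19--37.

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4--6}, Hermann, Paris, 1968.

\bibitem{CMS} D. I. Cartwright, W. M{\l}otkowski and T. Steger, \emph{Property (T) and $\tilde A_2$ groups}, Ann. Inst. Fourier \textbf{44} (1994), 213--248.

\bibitem{CS} D. I. Cartwright and T. Steger, \emph{A family of $\tilde A_n$-groups}, Israel J. Math. \textbf{103} (1998), 125--140.

\bibitem{CIK} C. W. Curtis, N. Iwahori and R. Kilmoyer, \emph{Hecke algebras and characters of parabolic type of finite groups with $(B,N)$-pairs}, Publ. Math. IH\'ES \textbf{40} (1971), 81--116.

\bibitem{DE} J. F. van Diejen and E. Emsiz, \emph{Pieri formulas for Macdonald's spherical functions and polynomials}, Math. Z. \textbf{269} (2011), 281--292.

\bibitem{DJ} J. Dymara and T. Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. \textbf{150} (2002), 579--627.

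\bibitem{FK} K. Fujiwara and Y. Kabaya, \emph{Computing Kazhdan constants by semidefinite programming}, arXiv:1703.04555.

\bibitem{Gro} B. H. Gross, \emph{Groups over $\mathbb{Z}$}, Invent. Math. \textbf{124} (1996), 263--279.

\bibitem{HV} P. de la Harpe and A. Valette, \emph{La propri\'et\'e (T) de Kazhdan pour les groupes localement compacts}, Ast\'erisque \textbf{175} (1989).

\bibitem{KK} M. Kaluba and D. Kielak, \emph{Kazhdan constants for Chevalley groups over the integers}, arXiv:2306.12358.

\bibitem{Kam} A. Kamber, \emph{$L_p$-expander complexes}, arXiv:1701.00154.

\bibitem{Kas} M. Kassabov, \emph{Subspace arrangements and property T}, Groups Geom. Dyn. \textbf{5} (2011), 445--477.

\bibitem{KS} D. Kazhdan and G. Savin, \emph{The smallest representation of simply laced groups}, in: Festschrift in Honor of I. I. Piatetski-Shapiro, Israel Math. Conf. Proc., Weizmann, Jerusalem, 1990.

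\bibitem{Li} J.-S. Li, \emph{The minimal decay of matrix coefficients for classical groups}, in: Harmonic Analysis in China, Kluwer, Dordrecht, 1995, 146--169.

\bibitem{LZ} J.-S. Li and C.-B. Zhu, \emph{On the decay of matrix coefficients for exceptional groups}, Math. Ann. \textbf{305} (1996), 249--270.

\bibitem{Lus} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem{Mac1} I. G. Macdonald, \emph{Spherical Functions on a Group of $p$-adic Type}, Ramanujan Institute, Madras, 1971.

\bibitem{Mac2} I. G. Macdonald, \emph{Affine Hecke Algebras and Orthogonal Polynomials}, Cambridge University Press, Cambridge, 2003.

\bibitem{Oh} H. Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. \textbf{113} (2002), 133--192.

\bibitem{Opd} E. M. Opdam, \emph{On the spectral decomposition of affine Hecke algebras}, J. Inst. Math. Jussieu \textbf{3} (2004), 531--648.

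\bibitem{Opp} I. Oppenheim, \emph{Property (T) for groups acting on affine buildings}, arXiv:2410.05716.

\bibitem{Par1} J. Parkinson, \emph{Buildings and Hecke algebras}, J. Algebra \textbf{297} (2006), 1--49.

\bibitem{Par2} J. Parkinson, \emph{Spherical harmonic analysis on affine buildings}, Math. Z. \textbf{253} (2006), 571--606.

\bibitem{Tad} M. Tadi\'c, \emph{Spherical unitary dual of general linear group over non-Archimedean local field}, Ann. Inst. Fourier \textbf{36} (1986), no.~2, 47--55.

\bibitem{Wei} R. M. Weiss, \emph{The Structure of Affine Buildings}, Princeton University Press, Princeton, 2009.

\end{thebibliography}

\end{document}
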